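\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\s{\sigma}

\title{Trivial Braids That Need Many Extra Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} Vernitski has found trivial braid words that cannot be
untangled without adding crossings. Here we prove that the number of crossings to be
added is unbounded. For $n=6m$, an explicit trivial word with $n$ strands and $n^2$
crossings needs at least $n/3-2$ extra crossings, and at most $4n/3$. A linear lower
bound still holds if one allows arbitrary moves on $n/12$ adjacent strands.

\begin{center}\bf Tresses triviales exigeant beaucoup de croisements suppl\'ementaires\end{center}

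\noindent{\bf R\'esum\'e.} {\it Vernitski a trouv\'e des mots de tresse triviaux qu'on ne
peut d\'em\^eler sans ajouter de croisements. Nous montrons que le nombre de croisements
\`a ajouter n'est pas born\'e. Pour $n=6m$, un mot trivial explicite \`a $n$ brins et
$n^2$ croisements en exige au moins $n/3-2$, et au plus $4n/3$. Une minoration lin\'eaire
subsiste si l'on autorise tous les mouvements portant sur $n/12$ brins adjacents.}

\section*{Version fran\c caise abr\'eg\'ee}

Vernitski construit dans~\cite{ver} des mots de tresse triviaux que les mouvements de
Reidemeister ne ram\`enent au mot vide qu'en passant par un mot plus long. Un nombre fixe
de croisements suppl\'ementaires suffit-il toujours~? La r\'eponse est n\'egative.

Le mot $Z_m$ d\'efini par~(\ref{eq:z}) comporte six c\^ables de $m$ brins, r\'epartis en
trois couches. Dans chaque couche, les deux c\^ables font un tour complet l'un autour de
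l'autre, puis le tour inverse. Un brin d'une autre couche s\'epare ces deux tours tant
qu'il n'acquiert pas de croisement nouveau. Si peu de paires de brins ont des croisements
en exc\`es, de tels t\'emoins restent disponibles et aucun tour ne peut dispara\^\i tre
(lemme~\ref{key}). On en d\'eduit les propositions~\ref{main} et~\ref{many}. Le cas d'un
nombre fix\'e de brins n'est pas r\'esolu ici.

\section{Introduction}

Vernitski showed in~\cite{ver} that a trivial braid word cannot always be untangled
without lengthening it first. Thus braid groups differ from Coxeter groups, where Tits'
theorem~\cite{tit} shortens every word monotonically. One is led to ask whether some fixed
number of extra crossings would always be enough. The analogous question has been much
studied for knot and link diagrams. Burton et al.~\cite{bur} exhibit unknot diagrams that
need three extra crossings. Lunel, de~Mesmay \&~Spreer~\cite{lms} exhibit diagrams of split
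links, with $c$ crossings, that need $\Omega(\sqrt c)$ extra crossings in order to be split.

\begin{notation}
Words are written in the letters $\s_i^{\pm1}$, and in $\s_i$ the left strand passes over
the right one. The {\it elementary moves} are the following, with $x,y,z=\pm1$:
\begin{itemize}
\item the insertion or the deletion of a factor $\s_i^x\s_i^{-x}$;
\item the commutation $\s_i^x\s_j^y\to\s_j^y\s_i^x$ for $|i-j|\ge2$;
\item the braid move $\s_i^x\s_j^y\s_i^z\to\s_j^z\s_i^y\s_j^x$ for $|i-j|=1$, unless $x=z\ne y$.
\end{itemize}
As in~\cite{ver}, a trivial word may also be permuted cyclically or replaced by its formal
inverse. For a trivial word $w$, we write $h(w)$ for the least $h$ such that these
operations take $w$ to the empty word through words of length at most $|w|+h$. A {\it move
on $k$ strands} replaces a factor written in $\s_r^{\pm1},\dots,\s_{r+k-2}^{\pm1}$ by any
word in the same letters that represents the same braid.
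\end{notation}

\begin{proposition}[\cite{ver}]\label{ver1}
Every trivial word on three strands satisfies $h(w)=0$. On $n\ge4$ strands there are
trivial words with $h(w)>0$, of every even length from $16$ on.
\end{proposition}

\begin{proposition}[\cite{ver}]\label{ver2}
For every $m$ there is a trivial word $V_m$, with $4m$ strands and $16m^2$ crossings, that
can be untangled without increasing its length by moves on $2m+1$ strands, but not by
moves on $2m$ strands.
\end{proposition}

These statements give the lower bound $h\ge2$, and we know of no larger one in the
literature. We prove that $h$ is unbounded, with a lower bound that is linear in the number
of strands (Proposition~\ref{main}). Two ideas in the construction come from~\cite{ver}:
interleaving twists that are performed at different heights, and replacing strands by
cables. We use three heights instead of two. Counting crossings pair of strands by pair of
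strands is classical, see for instance~\cite{pr}. The new ingredient is the invariant of
Section~\ref{lower}, which survives the insertion of crossings.

\section{Layered trivial braids on $6m$ strands}\label{layer}

In this section we define the words and bound $h$ from above. Divide $6m$ strands into six
{\it cables} of $m$ consecutive strands, named from left to right
\[ L_3,\ L_2,\ L_1,\ R_1,\ R_2,\ R_3 . \]
The $L_s$ form the left {\it side}, the $R_s$ form the right side, and $L_s\cup R_s$ is
{\it layer}~$s$. For $1\le k\le5$, fix a positive word $S_k$ of length $m^2$ that exchanges
the cables in positions $k$ and $k+1$, each strand of one cable crossing each strand of the
other once. Let $S_k^{-1}$ be its formal inverse. We put
\[
U_1=S_2^{-1}S_1^{-1}S_4S_5,\qquad U_2=S_2^{-1}S_1S_4S_5^{-1},\qquad U_3=S_2S_1S_4^{-1}S_5^{-1},
\]
\begin{equation}\label{eq:z}
Z_m=S_3^{2}\,U_1\,S_3^{2}\,U_2\,S_3^{2}\,U_3\;S_3^{-2}\,U_1\,S_3^{-2}\,U_2\,S_3^{-2}\,U_3 .
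\end{equation}
The word $U_s$ moves the two central cables, which are $L_s$ and $R_s$, to the two ends.
So the order of the cables runs twice through the cycle
\[
L_3L_2L_1R_1R_2R_3\ \to\ L_1L_3L_2R_2R_3R_1\ \to\ L_2L_1L_3R_3R_1R_2\ \to\ L_3L_2L_1R_1R_2R_3 .
\]
The two cables of each layer make a positive full twist during the first round and a
negative one during the second. The signs in the $U_s$ are chosen so that, whenever two
different layers cross, the one with the smaller index passes over.

There are four types of pairs of strands. Table~\ref{ta:pairs} names them and gives the
number $\nu_0$ of crossings of each pair in $Z_m$. The length of $Z_m$ is $36m^2$.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
type & mates & partners & neighbours & opposites\\ \hline
sides & same & different & same & different\\
layers & same & same & different & different\\ \hline
number of pairs & $3m(m-1)$ & $3m^2$ & $6m^2$ & $6m^2$\\
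$\nu_0$ & $0$ & $4$ & $4$ & $0$\\ \hline
\end{tabular}
\caption{The crossings of $Z_m$.}\label{ta:pairs}
\end{table}

\begin{proposition}\label{upper}
The word $Z_m$ is trivial, and $h(Z_m)\le8m$.
\end{proposition}

\begin{proof}
We first recall how to handle descending words, and then cancel the twists one crossing at
a time.

(i) A word is {\it descending} for a total order on its strands if the higher strand passes
over at every crossing. In such a word, every deletion, commutation or braid move of the
underlying word in the symmetric group lifts to an elementary move, and the result is again
descending. By Tits' theorem~\cite{tit}, these moves take any word in the symmetric group to
any reduced word for the same permutation. Hence two words that are descending for the same
order and induce the same permutation are related by elementary moves, through words no
longer than the longer of the two.

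(ii) Fix a layer. The last letter $x$ of its positive twist and the first letter $x^{-1}$
of its negative twist enclose a factor $U$ in which no two strands of this layer cross. So,
throughout $U$, the two strands of $x$ are separated only by strands of the other layers.
Let $d\le4m$ be the number of these at a given level of $U$. Let $\tau$ be a word of length
$2d+1$ that exchanges the two strands at that level and fixes the other positions. We give
their mutual crossing the sign of $x$, and let the layers determine the other signs.

Let $y$ be the next letter of $U$, and let $\tau'$ be the analogous word after $y$. Then
$\tau y$ and $y\tau'$ induce the same permutation. They are descending for a common total
order refining the order of the layers: the only crossings within a layer are that of the
two strands of $x$ and possibly $y$, which then lies in another layer. By~(i) we can replace
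$\tau y$ with $y\tau'$. Repeating this takes $xUx^{-1}$ to $Uxx^{-1}$, and then to $U$, with
at most $8m$ extra crossings.

We cancel in this way all the letters of the twists, in each of the three layers. The
remaining word is descending and induces the trivial permutation, so (i) takes it to the
empty word.
\end{proof}

\section{Extra crossings for elementary moves}\label{lower}

We now turn to the lower bound, and assume $m\ge2$. A word obtained from $Z_m$ by the allowed
operations is read cyclically, as a {\it diagram} over a circle of times. Each strand goes
once around this circle. The operations identify the strands before and after, so cables,
sides, layers and types of pairs keep their meaning.

Let $\nu(p)$ be the number of crossings of a pair of strands $p$; this number is even. The
pair $p$ is {\it clean} if $\nu(p)=\nu_0(p)$. Clean opposites do not cross. We say that they
are {\it in order} if the one that belongs to the left side is on the left.

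A {\it triple} $(c;u,v)$ consists of two partners $u,v$ and a neighbour $c$ of $u$. Then
$c$ and $v$ are opposites. The triple is {\it taut} if $\{c,u\}$ and $\{c,v\}$ are clean. In
that case the four crossings of $c$ with $u$ cut the circle into four arcs. Two of them are
the {\it outer arcs} of the triple: those on which $c$ is to the left of $u$ if both belong
to the left side, and to the right of $u$ if both belong to the right side. A taut triple is
{\it split} if, on each of its two outer arcs, the signs of the crossings of $u$ with $v$
have a nonzero sum.

All the definitions are symmetric with respect to the two sides. When a triple $(c;u,v)$ is
considered in a proof, we may therefore assume that $c$ and $u$ belong to the left side.

\begin{lemma}\label{arcs}
Let $(c;u,v)$ be taut, with $c,v$ in order. All crossings of $u$ with $v$ lie in the outer
arcs, and each outer arc contains an even number of them.
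\end{lemma}

\begin{proof}
The strand $c$ is always to the left of $v$. When $u$ crosses $v$, it follows that $c$ is to
the left of $u$. At both ends of an outer arc $u$ crosses $c$, so $u$ is to the left of $v$.
This gives the parity.
\end{proof}

\begin{definition}
A diagram is {\it locked} if
\begin{itemize}
\item[(a)] $\nu(p)\ge\nu_0(p)$ for every pair $p$;
\item[(b)] all clean opposites are in order;
\item[(c)] every taut triple is split.
\end{itemize}
It is {\it roomy} if, for every cable $K$ and every set $T$ of at most three strands with
$|T\cap K|\le1$, some strand of $K\setminus T$ forms a clean pair with each strand of $T$.
\end{definition}

The diagram of $Z_m$ is locked. Conditions (a) and (b) are clear. For (c), the two twists of
the layer of $u$ take place in outer arcs of $(c;u,v)$. They are separated, in both
directions around the circle, by the twists of the layer of $c$, which take place in the two
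other arcs. So the two sums are $2$ and $-2$.

A cyclic permutation does not change the diagram. Formal inversion reverses time and all
signs, so it takes locked diagrams to locked diagrams.

\begin{lemma}\label{key}
If $D$ is locked and roomy, and $D'$ is obtained from $D$ by an elementary move, then $D'$
is locked.
\end{lemma}

\begin{proof}
We first treat the moves that cannot create a clean pair. We then consider a deletion, for
which we check (a), (b) and (c) in turn. All auxiliary strands are chosen in $D$, by
roominess.

(i) {\it Commutations, braid moves and insertions.} A commutation or a braid move changes no
$\nu(p)$ and preserves (b). It does not change the subdiagram formed by three strands, unless
it is a braid move on exactly these three strands. This exception does not occur for a taut
triple, which contains two strands that do not cross. So $D'$ is locked.

An insertion on a pair $p$ preserves (a) and (b). Every taut triple of $D'$ is taut in $D$.
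Moreover,
\begin{quote}
$(*)$\quad after an insertion or a deletion on $p$, a triple that is taut in both $D$ and
$D'$ is split in $D'$.
\end{quote}
Indeed, either its subdiagram is unchanged, or $p$ is its pair of partners. In the second
case the two crossings concerned are consecutive letters of opposite signs, so the sums do
not change. This settles insertions.

From now on, the move deletes two consecutive letters, which are crossings of a pair $p$.

(ii) {\it Condition {\rm(a)}.} By parity, it is enough to show that $p$ is not clean in $D$.
Assume that it is. Then $\nu(p)=4$, and $p$ consists of partners or of neighbours.

Suppose $p=\{u,v\}$ consists of partners. Choose $c$ such that $(c;u,v)$ is taut. This triple
is split. By Lemma~\ref{arcs}, each outer arc contains exactly two crossings of $p$, and they
have the same sign. But the deleted crossings lie in the same arc and have opposite signs, a
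contradiction.

Suppose $p=\{c,u\}$ consists of neighbours. Choose a partner $v$ of $u$ with $\{c,v\}$ clean,
and a partner $d$ of $c$ with $\{u,d\}$ clean. The triples $(c;u,v)$ and $(u;c,d)$ are taut,
hence split. Each of the four arcs cut out by the crossings of $p$ is an outer arc of one of
them, so it contains a crossing. But the deleted letters bound such an arc and are
consecutive, a contradiction.

Thus $D'$ satisfies (a). If $p$ is not clean in $D'$, or if it consists of mates or of
partners, then there are no new clean opposites and no new taut triples, and $(*)$ concludes.
Two cases remain.

(iii) {\it The pair $p$ consists of opposites and becomes clean.} We begin with (b). Write
$p=\{a,b\}$, with $a$ in the left side and $b$ in the right side. In the layer that contains
neither $a$ nor $b$, choose a strand $l$ of the left side with $\{l,b\}$ clean, and a strand
$r$ of the right side with $\{a,r\}$ clean. These two pairs are opposites in order. By (a),
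$l$ and $r$ cross in $D'$. At that time $a$ is to the left of this crossing and $b$ is to the
right of it. Since $a$ and $b$ do not cross in $D'$, they are in order. So $D'$ satisfies (b).

Now let $(c;u,v)$ be a new taut triple, so that $p=\{c,v\}$. Choose a mate $c'$ of $c$ that
forms clean pairs with $c$, $u$ and $v$. Then choose a mate $v'$ of $v$ that forms clean pairs
with $c$ and $c'$. The triples
\[ (c';u,v),\qquad (c;u,v'),\qquad (c';u,v') \]
are taut in $D$ and in $D'$, so they are split in $D'$ by $(*)$.

In $D'$, let $X$ be the set of times at which $c$ is to the left of $u$, and let $X'$ be the
analogous set for $c'$. Each of them is a union of two arcs. Since $c$ and $c'$ do not cross,
one of the sets $X,X'$ contains the other. By Lemma~\ref{arcs}, the crossings of $u$ with $v'$
lie in $X\cap X'$. As $(c;u,v')$ and $(c';u,v')$ are split, these crossings meet both arcs of
$X$ and both arcs of $X'$. Hence each arc of the larger set contains exactly one arc of the
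smaller set.

The crossings of $u$ with $v$ also lie in $X\cap X'$, by Lemma~\ref{arcs}. So their sums over
the arcs of $X$ are equal to their sums over the arcs of $X'$. The latter are nonzero, because
$(c';u,v)$ is split. Therefore $(c;u,v)$ is split.

(iv) {\it The pair $p$ consists of neighbours and becomes clean.} Condition (b) is unaffected.
Let $(c;u,v)$ be a new taut triple, so that $p=\{c,u\}$. Choose a partner $d$ of $c$ that forms
clean pairs with $u$ and $v$. The triples $(d;v,u)$ and $(v;d,c)$ are taut in $D$ and in $D'$,
so they are split in $D'$ by $(*)$.

In $D'$, the crossings of $v$ with $d$ cut the circle into arcs $Y_1,Y_1',Y_2,Y_2'$, in this
cyclic order, where $Y_1,Y_2$ are the outer arcs of $(d;v,u)$ and $Y_1',Y_2'$ are those of
$(v;d,c)$. The crossings of $u$ with $v$ lie in $Y_1\cup Y_2$, with a nonzero sum on each
$Y_k$. Each $Y_k'$ contains a time $z_k$ at which $c$ crosses $d$. At that time $u$ is to the
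left of $d$, by (b), and hence to the left of $c$. So $z_1$ and $z_2$ do not lie in the outer
arcs of $(c;u,v)$.

The times $z_1,z_2$ cut the circle into two intervals, one containing $Y_1$ and the other
containing $Y_2$. Each interval contains a crossing of $u$ with $v$, and therefore, by
Lemma~\ref{arcs}, an outer arc of $(c;u,v)$. There are only two outer arcs, so each interval
contains exactly one. The sums over these arcs are thus the sums over $Y_1$ and $Y_2$, and
$(c;u,v)$ is split.
\end{proof}

\begin{proposition}\label{main}
For every $m\ge2$, the trivial word $Z_m$, which has $6m$ strands and $36m^2$ crossings,
satisfies
\[ 2m-2\ \le\ h(Z_m)\ \le\ 8m . \]
In particular, no fixed number of extra crossings suffices to untangle all trivial braids.
\end{proposition}

\begin{proof}
The upper bound is Proposition~\ref{upper}. The length of a locked diagram is
\[ 36m^2+\sum_p\bigl(\nu(p)-\nu_0(p)\bigr), \]
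and every pair that is not clean contributes at least $2$ to the sum. So a locked diagram of
length at most $36m^2+2m-4$ has at most $m-2$ pairs that are not clean.

Such a diagram is roomy. Indeed, $K\setminus T$ has at least $m-1$ strands, and a pair that is
not clean rules out at most one of them.

By Lemma~\ref{key} and induction, every word reached from $Z_m$ through words of length at most
$36m^2+2m-4$ is locked. The empty word is not locked, since it violates (a). As all the lengths
are even, every untangling passes through a word of length at least $36m^2+2m-2$.
\end{proof}

\begin{remark}
The bound is not lowered by adding straight strands to $Z_m$. Forgetting these strands turns
each elementary move into an elementary move or into no move at all, and it does not increase
lengths. Hence, for every $n\ge12$, some trivial word on $n$ strands needs at least
$2\lfloor n/6\rfloor-2$ extra crossings.
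\end{remark}

\section{Extra crossings for moves on many strands}

Proposition~\ref{ver2} rules out moves on few strands when no extra crossing is allowed, and
Proposition~\ref{main} rules out few extra crossings when the moves are elementary.
Lemma~\ref{key} also rules out the combination of the two.

\begin{proposition}\label{many}
Let $2\le k\le m-2$. Every untangling of $Z_m$ that uses the operations allowed so far,
together with arbitrary moves on $k$ strands, passes through a word of length at least
$36m^2+2(m-k-1)$.
\end{proposition}

\begin{proof}
Assume that all the words of the untangling have length at most $36m^2+2(m-k-2)$. We show by
induction that they are locked. For an elementary move this follows as in
Proposition~\ref{main}.

Consider a move on a set $S$ of $k$ strands, applied to a locked word. This word has at most
$m-k-2$ pairs that are not clean. The braid group on $k$ adjacent strands embeds in the braid
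group on $6m$ strands. So the move is a composition of elementary moves that involve only
strands of $S$, with no control on the intermediate lengths.

These elementary moves change $\nu(p)$ only for $p\subset S$. Hence, in every intermediate
diagram, at most $m-k-2$ pairs are neither clean nor contained in $S$. For $K$ and $T$ as in the
definition of roominess, the set $K\setminus(T\cup S)$ has at least $m-k-1$ strands. Only such a
pair can rule out one of these strands, and each pair rules out at most one. So all the
intermediate diagrams are roomy, and they are all locked by Lemma~\ref{key}.

The empty word is therefore never reached, and parity gives the stated bound.
\end{proof}

For $m\ge4$ and $k=\lfloor m/2\rfloor$, at least $m-2$ extra crossings are thus needed.
Table~\ref{ta:bounds} collects the bounds.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
word & strands & length & moves & extra crossings\\ \hline
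$V_m$, $m\ge2$ \cite{ver} & $4m$ & $16m^2$ & on $2m$ strands & at least $2$\\
$Z_m$ & $6m$ & $36m^2$ & elementary & between $2m-2$ and $8m$\\
$Z_m$ & $6m$ & $36m^2$ & on $k$ strands & at least $2(m-k-1)$\\ \hline
\end{tabular}
\caption{The number of extra crossings needed to untangle trivial braids.}\label{ta:bounds}
\end{table}

\begin{remark}
In our examples the number of strands grows with $h$. We do not decide whether $h$ is bounded
on the trivial words with a fixed number $n\ge4$ of strands. If it is, the bound is at least
$2\lfloor n/6\rfloor-2$.
\end{remark}

\end{document}
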